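# Minimax regret of eigenvalue shrinkage for sample covariance matrices with an arbitrary population spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a $p\times p$ covariance matrix $\Sigma$ from $n$ Gaussian observations under Stein's loss. The benchmark is the best orthogonally equivariant estimator, which may use the exact eigenvalues of $\Sigma$. We construct an explicit shrinkage estimator whose risk exceeds this benchmark by at most
$$(\log n)^C\,\frac{\min(p,\sqrt n)}{n},$$
and we show that no estimator improves on this bound by more than a power of $\log n$. The loss is not divided by $p$, so the cost of not knowing the population spectrum tends to zero even when $p$ is proportional to $n$. The result holds for all $p\le\gamma_0n$ with $\gamma_0<1$, including $p/n\to0$ at any rate. It is uniform over all $\Sigma$ with eigenvalues in a fixed compact subset of $(0,\infty)$, with no condition on spikes, edges or cusps. We also show that the exact finite-sample optimal shrinker agrees with the Ledoit–Péché formula in the bulk to order $(np)^{-1/2}$, up to logarithms. The same results hold for the precision matrix in Frobenius loss.

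## 1 Introduction

This paper determines how well a covariance matrix $\Sigma$ with unknown eigenvectors can be estimated from
$$S=\frac1n\Sigma^{1/2}XX^T\Sigma^{1/2}=U\operatorname{diag}(\lambda_1,\dots,\lambda_p)U^T,\tag{1.1}$$
where $X$ is a $p\times n$ matrix with independent $N(0,1)$ entries. When $p/n\to0$, the error $S-\Sigma$ has size $\sqrt{p/n}$ and resembles a Wigner matrix. This was shown by Bai and Yin [2] for $\Sigma=I$ and by Wang and Paul [27] for separable models. For a population with finitely many distinct eigenvalues, Wang and Paul also showed that the sample eigenvalues form semicircular clusters, and suggested estimating each population eigenvalue by the mean or median of its cluster. We ask what should replace this correction for an arbitrary spectrum, and how much is lost by not knowing the spectrum.

The question goes back to Stein [25], who proposed keeping $U$ and modifying the $\lambda_i$. For each $\Sigma$ there is a best estimator of this type, given by a ratio of integrals over the orthogonal group (see Haff [10]). It depends on the eigenvalues of $\Sigma$. The *regret* of an estimator is the amount by which its risk exceeds that of this best rule. This is a matrix version of the compound decision problem of Robbins [22], with rotations in place of permutations. For normal means, small regret is attained by Jiang and Zhang [12].

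There is a large literature on the first-order theory. Ledoit and Péché [16] found the limit of the optimal shrinker when $p/n$ has a positive limit. Ledoit and Wolf [17, 18] constructed estimators that attain the limiting normalized loss, which corresponds to an excess loss of $o(p)$. Spiked models of fixed rank were treated by Donoho, Gavish and Johnstone [8], and for $p/n\to0$ by Donoho and Feldman [7]. Ding, Li and Yang [6] and Lin and Pan [20] obtained rates under regularity conditions on the limiting spectrum. These rest on estimates for eigenvector overlaps, of accuracy at best about $n^{-1/2}$ per eigenvalue, and so do not give a vanishing total excess loss when $p\asymp n$. The guarantees of Kong and Valiant [15] for estimating the spectrum itself decay only logarithmically in that regime. To our knowledge, the order of the minimax regret was not known, nor whether it tends to zero when $p\asymp n$.

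We show that the minimax regret is $\min(p,\sqrt n)/n$ up to logarithms. For comparison, the regret of $S$ is of order $p^2/n$ at $\Sigma=I$.

The proof of the upper bound has three parts. We first show that the exact optimal shrinker is locally close to an analytic function of $\lambda_i$. This uses the convexity of the orthogonal group integral and needs no overlap estimates. We then estimate that function with a locally chosen bandwidth. Finally, we prove a deterministic inequality that limits how many near-singular points a Marchenko–Pastur law can have. The lower bound follows from a logarithmic Sobolev inequality, which bounds the regret from below by the information that the sample spectrum carries about the population spectrum.

## 2 Main results

Write $\Omega=\Sigma^{-1}$, $\gamma=p/n$, $t=1/n$ and $L=\log n$. Let $\sigma_1,\dots,\sigma_p$ be the eigenvalues of $\Sigma$. The loss $\mathcal L(\hat\Sigma,\Sigma)$ is either of
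$$\operatorname{tr}(\hat\Sigma\Omega)-\log\det(\hat\Sigma\Omega)-p,\qquad \|\hat\Sigma^{-1}-\Omega\|_F^2,$$
and $\mathcal R(\hat\Sigma,\Sigma)$ is its expectation. An estimator based on $Y=\Sigma^{1/2}X$ is *equivariant* if $\hat\Sigma(OY)=O\hat\Sigma(Y)O^T$ for all orthogonal $O$. Put
$$\mathcal R^*(\Sigma)=\inf_{\tilde\Sigma\text{ equivariant}}\mathcal R(\tilde\Sigma,\Sigma),\qquad \operatorname{Reg}(\hat\Sigma,\Sigma)=\mathcal R(\hat\Sigma,\Sigma)-\mathcal R^*(\Sigma).$$
The infimum is taken separately for each $\Sigma$. Let $\mathcal S_\kappa=\{\Sigma:\kappa^{-1}I\preceq\Sigma\preceq I\}$.

To define the estimator, let $K=\lceil L\rceil$ and
$$\hat\psi(z)=\frac{1-\gamma}{z}+2t\sum_{j=1}^p\frac1{z-\lambda_j},\qquad T_\eta(x)=\operatorname{Re}\sum_{k=0}^{K-1}\frac{(-i\eta)^k}{k!}\hat\psi^{(k)}(x+i\eta).$$
The bandwidth $\eta$ runs over the powers of $2$ in $[t,1]$. Let $\hat\eta_i$ be the largest such $\eta$ for which the intervals
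$$\big[T_{\eta'}(\lambda_i)-L^at/\eta',\ T_{\eta'}(\lambda_i)+L^at/\eta'\big],\qquad \eta'\le\eta,\tag{2.1}$$
have a common point. Here $a$ is an absolute constant, fixed in Section 3.5. Let $\hat d_i$ be the point of $[1,\kappa]$ nearest to $T_{\hat\eta_i}(\lambda_i)$, and set
$$\hat\Sigma=U\operatorname{diag}(1/\hat d_1,\dots,1/\hat d_p)U^T.\tag{2.2}$$

**Theorem 2.1.** *Suppose that*

1. *the entries of $X$ are independent real $N(0,1)$ variables;*
2. *$1\le p\le\gamma_0n$ for a fixed $\gamma_0<1$;*
3. *$\Sigma\in\mathcal S_\kappa$ for a fixed $\kappa>1$.*

*Then there is an absolute constant $C_0$ such that, for $n\ge n_0(\kappa,\gamma_0)$ and for both losses,*
$$\operatorname{Reg}(\hat\Sigma,\Sigma)\le(\log n)^{C_0}\,\frac{\min(p,\sqrt n)}{n}.$$

**Remark 2.2.** The theorem applies to the separable model $Y=\Sigma^{1/2}XB_n^{1/2}$ of [27] when $B_n$ is known and invertible, by passing to $YB_n^{-1/2}$. We do not treat unknown $B_n$, non-Gaussian entries, $p\ge n$, or the loss $\|\hat\Sigma-\Sigma\|_F^2$. The powers of $\log n$ are not optimized.

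**Remark 2.3.** The proof of Theorem 2.1 proceeds as follows.

1. Section 3.1 attaches a local scale $H$ to each point of the spectrum.
2. Section 3.2 gives a local law that is uniform over $\mathcal S_\kappa$.
3. Sections 3.3 and 3.4 approximate the optimal shrinker to accuracy $t/H$, up to logarithms.
4. Section 3.5 shows that $\hat d_i$ has the same accuracy.
5. Section 3.6 sums the squared errors.

### 2.1 Analysis of the best equivariant estimator

Let $\Lambda=\operatorname{diag}(\lambda)$ and
$$I(\lambda)=\int_{O(p)}\exp\Big(-\frac n2\operatorname{tr}(O^T\Omega O\Lambda)\Big)\,dO.$$
This function is symmetric and log-convex on $\mathbb R^p$. The eigenvalues of $S$, listed in random order, have density [21, Theorem 3.2.18]
$$f(\lambda)\propto I(\lambda)\prod_i\lambda_i^{(n-p-1)/2}\prod_{i<j}|\lambda_i-\lambda_j|.\tag{2.3}$$
Let $\langle\cdot\rangle$ denote expectation under the probability measure on $O(p)$ proportional to the integrand of $I$. With $Q=O^T\Omega O$, define
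$$d_i=\langle Q_{ii}\rangle=-2t\,\partial_i\log I(\lambda)\in[1,\kappa],\qquad \Sigma^*=U\operatorname{diag}(1/d_i)U^T.$$

**Proposition 2.4.** *The estimator $\Sigma^*$ has risk $\mathcal R^*(\Sigma)$. For any estimator $\tilde\Sigma$, the Haar average of its regret over the orbit $\{O\Sigma O^T\}$ equals $\mathbb E\mathcal L(\tilde\Sigma,\Sigma^*)$, where the expectation includes this average.*

*Proof.* This is classical. Under the Haar prior on the orbit, the posterior law of the precision matrix in the basis $U$ is the law of $Q$ under $\langle\cdot\rangle$. Sign changes of the columns of $O$ show that $\langle Q\rangle$ is diagonal. So the posterior mean of the precision matrix is $(\Sigma^*)^{-1}$. Expanding either loss, the posterior loss of $\tilde\Sigma$ exceeds that of $\Sigma^*$ by $\mathcal L(\tilde\Sigma,\Sigma^*)\ge0$. Equivariant estimators, including $\Sigma^*$, have constant risk on the orbit. ∎

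Next define
$$Z(\omega)=\omega+t\sum_j\frac{\sigma_j\omega}{\omega-\sigma_j}.$$
We use the following facts from Marchenko–Pastur theory [23]. For $z\in\mathbb C^+$, the equation $Z(\omega)=z$ has a unique solution $\omega(z)\in\mathbb C^+$. It is analytic, and $1/\omega$ extends continuously to $(0,\infty)$. There is a probability measure $\nu$ on $[0,\infty)$ such that
$$g(z):=p\int\frac{d\nu(y)}{z-y}\quad\text{satisfies}\quad tg(z)=\frac1{\omega(z)}-\frac{1-\gamma}z.$$
Put
$$\psi=\frac{1-\gamma}z+2tg=\frac2\omega-\frac{1-\gamma}z,\qquad v=\operatorname{Im}\omega,\qquad \varepsilon=|Z'(\omega)|,\qquad H=v\varepsilon.$$
The function $\varphi(x)=\operatorname{Re}\psi(x)$, $x>0$, is the Ledoit–Péché formula for the precision matrix.

**Theorem 2.5.** *Under the assumptions of Theorem 2.1, there is an absolute constant $C_1$ such that, with probability at least $1-e^{-cL^2}$,*
$$|d_i-\varphi(\lambda_i)|\le\frac{L^{C_1}}{nH(\lambda_i)}\quad\text{for all $i$ with }nH(\lambda_i)v(\lambda_i)\ge L^{C_1}.$$

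At real points with $v>0$, Lemma 3.1 and the Cauchy–Schwarz inequality give $H\ge2v^3/\gamma$. Thus in the bulk, where $v\ge c\sqrt\gamma$, the error is $O(L^{C_1}/\sqrt{np})$ once $p\ge L^{C_1+1}$.

### 2.2 Lower bound for the regret

**Theorem 2.6.** *Let $\kappa\ge20$ and $1\le p\le\gamma_0n$. There is $c=c(\kappa)>0$ such that, for $n\ge n_0$ and for both losses, every estimator $\tilde\Sigma$ satisfies*
$$\sup_{\Sigma\in\mathcal S_\kappa}\operatorname{Reg}(\tilde\Sigma,\Sigma)\ge c\,\frac{\min(p,\sqrt n/\log n)}{n}.$$

Up to logarithms, each unknown eigenvalue therefore costs $1/n$ while $p\le\sqrt n$. Beyond that point the total cost stays at $n^{-1/2}$.

### 2.3 Application to minimax and Bayes estimation

Let $r_n$ be the bound in Theorem 2.1.

**Corollary 2.7.** *For every orthogonally invariant set $\mathcal T\subset\mathcal S_\kappa$,*
$$\sup_{\Sigma\in\mathcal T}\mathcal R(\hat\Sigma,\Sigma)\le\inf_{\tilde\Sigma}\sup_{\Sigma\in\mathcal T}\mathcal R(\tilde\Sigma,\Sigma)+r_n,$$
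*where the infimum is over all estimators. For every orthogonally invariant prior on $\mathcal S_\kappa$, the average risk of $\hat\Sigma$ exceeds the Bayes risk by at most $r_n$.*

*Proof.* By Proposition 2.4, every estimator has average risk at least $\mathcal R^*(\Sigma)$ on the orbit of $\Sigma$. Now apply Theorem 2.1. ∎

So a single estimator is minimax to within $r_n$ over spiked models of any rank, over the cluster models of [27], and over models with a continuous spectrum.

### 2.4 Computation of the estimator

Summing a geometric series gives
$$T_\eta(x)=(1-\gamma)k_\eta(x)+2t\sum_jk_\eta(x-\lambda_j),\qquad k_\eta(y)=\frac1y\Big(1-\operatorname{Re}\Big(\frac{i\eta}{y+i\eta}\Big)^K\Big),$$
with $k_\eta(0)=0$. Thus $\hat d$ can be computed in $O(p^2L^2)$ operations. The kernel $1/y$ gives essentially Stein's estimator, and $K=1$ gives a smoothing of the type used in [18]. The rule (2.1) is Lepski's method [19] in the form of Goldenshluger and Nemirovski [9].

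## 3 Proof of Theorem 2.1

The constants $c,C$ may depend on $\kappa$ and $\gamma_0$, and $n$ is large. We write $A\prec B$ if $|A|\le L^{C'}B$ with an absolute exponent $C'$. *With high probability* means with probability at least $1-e^{-cL^2}$. Put
$$b=\frac{(1-\sqrt{\gamma_0})^2}{4\kappa},\qquad \mathcal D=\{z=x+i\eta:\ b\le x\le6,\ 0<\eta\le1\}.$$
By Lemma 5.1(a), all $\lambda_i$ lie in $[2b,5]$ with high probability.

### 3.1 The local scale

Let $w=t\sum_j\sigma_j^2\delta_{\sigma_j}$, a measure on $[0,1]$ of mass at most $\gamma$. Then
$$Z(\omega)=\omega+t\operatorname{tr}\Sigma+\int\frac{dw(\sigma)}{\omega-\sigma},$$
which is a map of the form studied by Biane [4]. Write $m_k=\int|\omega-\sigma|^{-k}dw$. Taking imaginary parts in $Z(\omega)=z$, and then using the Cauchy–Schwarz inequality, we get
$$\eta=v(1-m_2),\qquad |z/\omega-1|\le\sqrt{\gamma m_2}\le\sqrt{\gamma_0}.\tag{3.1}$$
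Hence, on $\mathcal D$,
$$|\omega|\asymp1,\qquad \eta\le v\le C,\qquad |\psi|+t|g|\le C,\qquad |\operatorname{Im}\psi|+t|\operatorname{Im}g|\le Cv.$$
Since $v$ is positive and harmonic on $\mathbb C^+$, the function $\eta v$ increases with $\eta$, while $v/\eta$ does not increase. Define $\eta_*(x)$ by
$$n\,\eta_*\,v(x+i\eta_*)=L^{12}.$$
Then $cL^{12}t\le\eta_*\le L^6\sqrt t$.

**Lemma 3.1.** *Let $z=x+i\eta\in\overline{\mathcal D}$ with $v(z)>0$, and evaluate $\omega,v,\varepsilon,H$ at $z$.*

1. *$\eta/v+2v^2m_4\le\varepsilon\le2$. In particular $\eta\le H\le2v$.*
2. *On the disc $B(\omega,v/2)$ we have $|Z'|\le C\varepsilon$ and $|Z''|\le C\varepsilon/v$.*
3. *There is a constant $c_0>0$, with $c_0H\le b/2$, such that $\omega(\cdot)$ extends analytically to $B(z,c_0H)$ with values in $B(\omega,v/2)$. On $B(z,c_0H)$ we have $|\psi|\le C$ and $|\psi'|\le Cv/H$.*

*Proof.* We have $|Z'|\le1+m_2\le2$ and
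$$Z'(\omega)-\frac\eta v=2iv\int\frac{dw}{(\omega-\sigma)|\omega-\sigma|^2}.\tag{3.2}$$
The real part of the right side is $2v^2m_4$, which proves (1).

The integral in (3.2) has modulus at most $\varepsilon/(2v)$. It differs from $Z''(\omega)/2$ by at most $2vm_4\le\varepsilon/v$. Also $|Z'''|\le Cm_4\le C\varepsilon/v^2$ on $B(\omega,v/2)$. This proves (2).

By (2), $|Z'-Z'(\omega)|\le\varepsilon/2$ on $B(\omega,cv)$. So $Z$ has an inverse on $B(z,c_0H)$ with derivative at most $2/\varepsilon=2v/H$. By continuity and the identity theorem, this inverse agrees with $\omega(\cdot)$ in the upper half-plane. This proves (3). ∎

### 3.2 Convergence of the Stieltjes transform

Let $\hat g(z)=\sum_j(z-\lambda_j)^{-1}$.

**Proposition 3.2.** *With high probability, $|\hat g(z)-g(z)|\le L^{13}/\eta$ for all $z\in\mathcal D$.*

Local laws of this type were proved under regularity conditions by Knowles and Yin [14]. We need uniformity over $\mathcal S_\kappa$, and give a proof in Section 5.2. Taking imaginary parts gives
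$$\sum_j\frac{\eta^2}{|z-\lambda_j|^2}\le CM(z),\qquad M(z):=n\eta v(z)+L^{13}.\tag{3.3}$$

### 3.3 Two consequences of the eigenvalue density

Let $\lambda^{i\to x}$ be the vector $\lambda$ with $\lambda_i$ replaced by $x$.

**Lemma 3.3.** *With high probability, for all $i$ and all $x\in[b,6]$,*
$$2t\log\frac{I(\lambda^{i\to x})}{I(\lambda)}\le-\int_{\lambda_i}^x\varphi(y)\,dy+tL^{15}.\tag{3.4}$$

*Proof.* By Fubini's theorem,
$$\mathbb E\Big[\mathbf 1_{\lambda_i\le6}\int_0^\infty\frac{f(\lambda^{i\to x})}{f(\lambda)}\,dx\Big]\le6.$$
Call $x$ good if $f(\lambda^{i\to x})\le e^{L^2}f(\lambda)$ and $\min_j|x-\lambda_j|\ge n^{-3}$. By Markov's inequality, with high probability, for every $i$ the points that are not good have measure at most $3n^{-2}$.

Let $P(x)=\sum_j\log|x+in^{-4}-\lambda_j|$. For good $x$,
$$\sum_{j\ne i}\log\frac{|\lambda_i-\lambda_j|}{|x-\lambda_j|}\le P(\lambda_i)-P(x)+CL.$$
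Integrate Proposition 3.2 along a path that rises from $\lambda_i+in^{-4}$ to height $1$, moves horizontally, and descends to $x+in^{-4}$. Since $|g|\le Cn$, this gives
$$P(x)-P(\lambda_i)=\int_{\lambda_i}^x\operatorname{Re}g+O(L^{14}).$$
By (2.3), inequality (3.4) holds at good points with error $CtL^{14}$. Both sides are $C$-Lipschitz in $x$, so it holds at all points. ∎

The next lemma is a loop equation, obtained by a change of variables as in Johansson [13].

**Lemma 3.4.** *Let $e_j=\lambda_jd_j-(1-\gamma)$. With high probability, for all $z\in\mathcal D$,*
$$\Xi(z):=\sum_j\frac{e_j}{z-\lambda_j}-tz\,\hat g(z)^2\prec\frac v\eta+\frac t{\eta^2}.\tag{3.5}$$

*Proof.* Fix $z$ and write $M=M(z)$. Let $r_0(y)=\eta y/(z-y)$, whose divided differences are $r_0[x,y]=\eta z/((z-x)(z-y))$. Let $r$ be one of $\pm\operatorname{Re}r_0$, $\pm\operatorname{Im}r_0$, and let $\rho=\eta/M$. The map $\Phi(y)=y+\rho r(y)$ is a diffeomorphism of $(0,\infty)$. Hence
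$$W=\frac{f(\Phi(\lambda_1),\dots,\Phi(\lambda_p))}{f(\lambda)}\prod_j\Phi'(\lambda_j)$$
has mean $1$, and $\log W\le L^2$ with high probability.

We use the convexity of $\log I$ and the inequality $\log(1+x)\ge x-x^2$ for $|x|\le1/2$. They give
$$\log W\ge\rho\,\ell(r)-\rho^2\Big(n\sum_j\frac{r(\lambda_j)^2}{\lambda_j^2}+\sum_{j\le k}r[\lambda_j,\lambda_k]^2\Big),$$
where
$$\ell(r)=-\frac n2\sum_jd_jr(\lambda_j)+\frac{n-p-1}2\sum_j\frac{r(\lambda_j)}{\lambda_j}+\sum_{j\le k}r[\lambda_j,\lambda_k].$$
By (3.3) and $n\eta^2\le M$, the quadratic term is $O(1)$. Therefore $|\ell(r_0)|\le CL^2M/\eta$. On the other hand,
$$\ell(r_0)=-\frac{n\eta}2\Xi(z)-\frac\eta2\hat g(z)+\frac{\eta z}2\sum_j(z-\lambda_j)^{-2},$$
and the last two terms are $O(M/\eta)$. This proves (3.5) for fixed $z$.

A union bound over a net of polynomial size extends it to all $\eta\ge n^{-3}$. For smaller $\eta$ it follows from $|e_j|\le C$ and Proposition 3.2. ∎

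For the rest of Section 3 we work on the event $\mathcal E$ on which $\lambda\in[2b,5]^p$ and the conclusions of Proposition 3.2 and Lemmas 3.3 and 3.4 hold. All further arguments are deterministic.

### 3.4 Approximation of the optimal shrinker

We begin with the smallest scales.

**Lemma 3.5.** *If $x=\lambda_i$ and $0<\eta\le\eta_*(x)$, then $d_i-\operatorname{Re}\psi(x+i\eta)\prec t/\eta$.*

*Proof.* By convexity, the left side of (3.4) at a point $x'$ is at least $-(x'-x)d_i$. Taking $x'=x\pm\eta$ gives
$$\frac1\eta\int_x^{x+\eta}\varphi-\frac{tL^{15}}\eta\le d_i\le\frac1\eta\int_{x-\eta}^x\varphi+\frac{tL^{15}}\eta.$$
For $|x'-x|\le\eta$ and $0<y\le\eta$, monotonicity and Harnack's inequality give
$$|\operatorname{Im}\psi(x'+iy)|\le C\min(1,tL^{12}/y).$$
By Cauchy's theorem, moving either integral to height $\eta$ changes it by $O(tL^{13})$. At that height, $|\psi'|\le Cv/\eta\le CtL^{12}/\eta^2$. The claim follows. ∎

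For larger scales we need the following lemma, which is proved in Section 5.3.

**Lemma 3.6.** *There are absolute constants $\theta_0,C>0$ with the following property. Let $m\ge4$ and $|\theta|\le\theta_0$. Let $G_0,D$ be real symmetric $m\times m$ matrices of norm at most $1$. Let $G=VG_0V^T$, where $V\in SO(m)$ has density proportional to $\exp(\theta m\operatorname{tr}(GD))$. Then there is a function $F$, analytic and bounded by $C$ on $B(0,2)$ and real on the real axis, such that $\|\mathbb EG-F(D)\|\le C/m$.*

**Proposition 3.7.** *There is an absolute constant $a_0\ge17$ with the following property. Let $x=\lambda_i$ and $z=x+i\eta\in\overline{\mathcal D}$, and evaluate $v,H$ at $z$. If $\eta\le H/L$ and $nHv\ge L^{a_0}$, then*
$$d_i-\varphi(x)\prec t/H.$$

The case $\eta=0$ is Theorem 2.5.

*Proof.* The exponents implied by $\prec$ below do not depend on $a_0$. Put
$$h=H/L^2,\qquad s=H/L,\qquad J=\{j:|\lambda_j-x|\le h\}.$$
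By Lemma 3.1, $\psi$ and $\varphi$ extend analytically to $B(x,c_0H/2)$, with derivatives $O(v/H)$. On the real diameter of this disc, $p\nu$ has density $n\operatorname{Im}\omega/(\pi|\omega|^2)\asymp nv$.

For $\chi\in C^3$ supported in $[x-h,x+h]$, let $\|\chi\|_h=\max_{k\le3}h^k\|\chi^{(k)}\|_\infty$. Lemma 5.2, applied to $\hat g-g$, gives
$$\sum_j\chi(\lambda_j)-p\int\chi\,d\nu\prec\|\chi\|_h.\tag{3.6}$$
Together with (3.3), this shows that $|J|\asymp nvh$ if $a_0$ is large.

*Step 1: the block $Q_J=(Q_{jk})_{j,k\in J}$ is nearly scalar.* Let $\xi$ be a unit vector supported on $J$. The spectrum of a sum of symmetric matrices is majorized by the sum of their ordered spectra. Applied to the block $J$, this shows that the spectrum of $\Lambda\mp s\xi\xi^T$ is majorized by $\lambda^{j\to\lambda_j\mp s}$, where $\lambda_j$ is an extreme eigenvalue of the block. Since $I$ is symmetric and convex, Lemma 3.3 gives
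$$\Big\langle\exp\Big(\pm\frac{ns}2\big(\xi^TQ\xi-\varphi(x)\big)\Big)\Big\rangle\le\exp\big(Cns^2v/H+L^{15}\big)\le e^{Cnvh}.$$
Apply Markov's inequality on a $1/4$-net of the unit sphere of $\mathbb R^J$, which has at most $9^{|J|}$ points. For a large constant $C'$, the event
$$\mathcal A=\{\|Q_J-\varphi(x)I\|\le\varrho\},\qquad \varrho=C'v/L,$$
then has $\langle\cdot\rangle$-probability at least $1-e^{-nvh}\ge1-t$.

*Step 2: $d_j$ is nearly a polynomial in $\lambda_j$.* Condition on the coset of $O$ under right multiplication by rotations of the coordinates in $J$. This determines $\mathcal A$. On $\mathcal A$, the matrices
$$G=(Q_J-\varphi(x)I)/\varrho,\qquad D=(\Lambda_J-xI)/h$$
are as in Lemma 3.6, with $m=|J|$ and $\theta=-nh\varrho/(2|J|)=O(1/L)$.

Apply that lemma and average over cosets. Since $\varrho/|J|+t\le Ct/h$, there is a function $F_1$, analytic and bounded by $C$ on $B(x,2h)$, with $d_j=F_1(\lambda_j)+O(t/h)$ for $j\in J$. Truncating the Taylor series of $F_1-\varphi$ gives a real polynomial $P$ of degree at most $3L$ such that
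$$d_j-\varphi(\lambda_j)=P(\lambda_j)+O(t/h),\qquad j\in J.\tag{3.7}$$

*Step 3: local averages of $d_j-\varphi(\lambda_j)$ are small.* Let $e(y)=y\varphi(y)-(1-\gamma)=2ty\operatorname{Re}g(y)$, and consider
$$\Theta(\zeta)=\sum_j\frac{e_j-e(x)}{\zeta-\lambda_j}-t\zeta g(\zeta)^2+e(x)g(\zeta)=\Xi(\zeta)+(\hat g-g)\big(t\zeta\hat g+t\zeta g-e(x)\big).$$
On the rectangle $|\operatorname{Re}\zeta-x|\le h$, $0<\operatorname{Im}\zeta\le h$, we have $|2t\zeta g-e(x)|\le Cv$. Since $t/h\le v$, Proposition 3.2 and Lemma 3.4 give $\Theta\prec vh/(\operatorname{Im}\zeta)^2$ there.

The boundary value of $-\operatorname{Im}\Theta/\pi$ is the measure
$$\sum_j(e_j-e(x))\delta_{\lambda_j}-(e-e(x))\,p\nu.$$
Apply Lemma 5.2 to $\Theta$ with the test function $\chi(y)/y$. Also apply (3.6) to $(e(y)-e(x))\chi(y)/y$, whose norm is at most $Cv\|\chi\|_h$. Subtracting the two estimates gives
$$\sum_j\chi(\lambda_j)\big(d_j-\varphi(\lambda_j)\big)\prec v\|\chi\|_h.\tag{3.8}$$

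*Step 4: the polynomial is small.* Let $\|P\|$ be the maximum of $|P|$ on $[x-h,x+h]$, and let $\chi_0(y)=(1-(y-x)^2/h^2)_+^4$. Markov's inequality for polynomials gives $\|\chi_0P^k\|_h\le CL^6\|P\|^k$ for $k=1,2$. It also shows that $|P|\ge\|P\|/2$ on a subinterval of length $ch/L^2$. By (3.6), for large $a_0$,
$$\sum_j\chi_0(\lambda_j)P(\lambda_j)^2\ge cL^{-10}nvh\|P\|^2.$$
By (3.7) and (3.8) with $\chi=\chi_0P$, the same sum is $\prec v\|P\|$. Hence $\|P\|\prec t/h$, and (3.7) completes the proof. ∎

### 3.5 Error of the estimator

Fix $i$ and put $x=\lambda_i$. Let $\omega_i,v_i,\varepsilon_i,H_i$ be the values at $x+i\eta_*(x)$, so that
$$nv_i^2\varepsilon_i=nH_iv_i=L^{12}H_i/\eta_*(x)\ge L^{12}.\tag{3.9}$$
Let $\bar T_\eta$ be defined like $T_\eta$, with $\psi$ in place of $\hat\psi$. Cauchy's estimates on the disc of radius $\eta(1-1/K)$ about $x+i\eta$, together with Proposition 3.2, give
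$$T_\eta(x)-\bar T_\eta(x)\prec t/\eta,\qquad \eta\le b.$$

*Case 1: $nH_iv_i<L^{a_0}$.* Set $H_i^\circ=\eta_*(x)$. For $\eta\le H_i^\circ$, each term of $\bar T_\eta(x)$ with $k\ge1$ is at most $C\eta+2t|\operatorname{Im}g(x+i\eta)|\prec t/\eta$. By Lemma 3.5, $\bar T_\eta(x)-d_i\prec t/\eta$.

*Case 2: $nH_iv_i\ge L^{a_0}$.* Set $H_i^\circ=c_0H_i/8$. By (3.9), $\eta_*(x)\le H_i/L$. For $\eta\le H_i^\circ$, the function $\psi$ is analytic and bounded on $B(x+i\eta,3\eta)$. Thus $|\bar T_\eta(x)-\varphi(x)|\le C3^{-K}\le Ct$. By Proposition 3.7, $\bar T_\eta(x)-d_i\prec t/\eta$.

We can therefore fix an absolute constant $a$ such that every interval in (2.1) with $\eta'\le H_i^\circ$ contains $d_i$. In both cases, $2t\le H_i^\circ\le b$ and $H_i\prec H_i^\circ$.

Let $\eta_0$ be the largest bandwidth not exceeding $H_i^\circ$. Then $\hat\eta_i\ge\eta_0$, and the intervals for $\hat\eta_i$ and $\eta_0$ intersect. Hence
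$$|\hat d_i-d_i|\le3L^at/\eta_0\prec t/H_i.\tag{3.10}$$

### 3.6 Summation over the spectrum

The bound (3.10) is weakest near edges and cusps, where $Z'$ is small. The next lemma improves the trivial count $C/v$ of such points by a factor $\sqrt\varepsilon$. Without this factor, the argument would give only the rate $n^{-1/4}$ when $p\asymp n$.

**Lemma 3.8.** *Let $\zeta_1,\dots,\zeta_N\in\omega(\mathcal D)$ satisfy $v\le\operatorname{Im}\zeta_k\le2v$ and $|Z'(\zeta_k)|\le\varepsilon\le2$. Suppose that their real parts $u_k$ are $4v$-separated. Then*
$$N\le C\sqrt\varepsilon/v.$$
*If $\varepsilon\le1/2$, then also $N\le C\gamma/v^2$.*

*Proof.* If $\varepsilon\le1/2$, then $m_2(\zeta_k)\ge1/2$ by (3.1) and Lemma 3.1. Separation gives $\sum_km_2(\zeta_k)\le C\gamma/v^2$, which proves the second claim.

For the first claim, Lemma 3.1 gives $m_4(\zeta_k)\le\varepsilon/v^2$. Hence $w([u_k-v,u_k+v])\le C\varepsilon v^2$. Let $\tilde w$ be $w$ with these intervals removed, and let $F(\zeta)=\int(\zeta-\sigma)^{-2}d\tilde w$. By separation, $F$ differs from $1-Z'$ at $\zeta_k$ by $O(\varepsilon)$, and their derivatives differ by $O(\varepsilon/v)$. Also $|F''|\le Cm_4(\zeta_k)$ on the segment from $\zeta_k$ to $u_k$. Lemma 3.1(2) and Taylor's formula now give
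$$|F(u_k)-1|\le C\varepsilon,\qquad |F'(u_k)|\le C\varepsilon/v,\qquad |F''(u_k)|\le C\varepsilon/v^2.\tag{3.11}$$

For $\beta>0$, define
$$A(x)=\beta x+\sum_k\frac1{u_k-x},\qquad A_k=\beta u_k+\sum_{j\ne k}\frac1{u_j-u_k},\qquad A_k'=\beta+\sum_{j\ne k}\frac1{(u_j-u_k)^2}.$$
The function $A$ increases between its poles, so $(A^3)'\ge0$ there. Expanding $A^3$ in partial fractions and differentiating,
$$\tfrac13(A^3)'=\beta^3x^2-\beta^2N+\sum_k\Big[\frac1{(u_k-x)^4}+\frac{2A_k}{(u_k-x)^3}+\frac{A_k^2-A_k'}{(u_k-x)^2}\Big].\tag{3.12}$$

Let $\Gamma=\sum_{j\ne k}(u_j-u_k)^{-2}\le CN/v^2$. When $\sum_kA_k^2$ is expanded, the terms with three distinct indices cancel. Therefore
$$\sum_kA_k^2=\beta^2\sum_ku_k^2-\beta N(N-1)+\Gamma,\qquad \sum_kA_k'=\beta N+\Gamma.$$
Since $|u_k|\le C$, it follows that $\sum_k(A_k^2-A_k')\le C\beta^2N-\beta N^2$.

Integrate (3.12) against $\tilde w$ and use (3.11). This gives
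$$0\le\beta^3+\sum_k(A_k^2-A_k')+C\varepsilon\sum_k\big(v^{-2}+A_k^2+A_k'\big),$$
and hence
$$\beta N^2\le\beta^3+C\beta^2N+C\varepsilon(N/v^2+\beta N).$$
Take $\beta=cN$ with $c$ small. Since $N\le C/v$ and $v\le C$, we obtain $N^3\le C\varepsilon N/v^2$. ∎

We now finish the proof. By (3.9), the indices $i$ fall into $O(L^2)$ groups, on each of which
$$v\le v_i<2v,\qquad \varepsilon/2<\varepsilon_i\le\varepsilon\le2,\qquad nv^2\varepsilon\ge cL^{12}.$$
In one group, choose a maximal $v/2$-separated subset of the points $\omega_i$, and let $N$ be its size. A fixed fraction of these points have $4v$-separated real parts, so $N$ obeys the bounds of Lemma 3.8.

By Lemma 3.1(2), every eigenvalue of the group lies within $Cv\varepsilon$ of a chosen eigenvalue $\lambda_k$. Apply (3.3) at $\lambda_k+i(\eta_*(\lambda_k)+c_0H_k/2)$, where $\operatorname{Im}\omega\le Cv$ by Lemma 3.1(3). It shows that each such neighbourhood contains at most $CLnv^2\varepsilon$ eigenvalues. Thus
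$$\sum_{i\in\text{group}}\frac{t^2}{H_i^2}\le CL\,\frac{Nt}\varepsilon.\tag{3.13}$$

The first bound of Lemma 3.8 gives $Nt/\varepsilon\le Ct/(v\sqrt\varepsilon)\le C\sqrt t$. If $\varepsilon\le1/2$, the second gives $Nt/\varepsilon\le Nv^2\le C\gamma$. If $\varepsilon>1/2$, then $Nt/\varepsilon\le2pt=2\gamma$ directly. By (3.10) and (3.13),
$$\sum_i(\hat d_i-d_i)^2\prec\min(\gamma,\sqrt t)\quad\text{on }\mathcal E.$$

The estimator $\hat\Sigma$ is equivariant, and $d_i,\hat d_i\in[1,\kappa]$. So Proposition 2.4 gives
$$\operatorname{Reg}(\hat\Sigma,\Sigma)\le C\,\mathbb E\sum_i(\hat d_i-d_i)^2$$
for both losses. The complement of $\mathcal E$ contributes at most $Cpe^{-cL^2}$. This proves Theorem 2.1. ∎

## 4 Proof of Theorem 2.6

Let $M_0$ be a large absolute constant, and put
$$\delta=M_0/\sqrt n,\qquad \Delta=\delta L,\qquad k=\min\big(p,\lfloor1/(2\Delta)\rfloor\big),\qquad \tau_j=1+j\Delta.$$
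Let $\alpha_1,\dots,\alpha_k$ be independent, with $\alpha_j$ uniform on $[\tau_j-\delta,\tau_j+\delta]$. As a prior, take $\Omega$ to be a Haar rotation of $\operatorname{diag}(\alpha_1,\dots,\alpha_k,\kappa,\dots,\kappa)$.

Write $f_\alpha$ and $d^\alpha$ for the corresponding eigenvalue density and optimal shrinker. Let $\bar f$ be the prior average of $f_\alpha$, and let $\bar d=\mathbb E[d^\alpha\mid\lambda]$. The Bayes estimator is $U\operatorname{diag}(1/\bar d_i)U^T$. By Proposition 2.4,
$$\sup_{\Sigma\in\mathcal S_\kappa}\operatorname{Reg}(\tilde\Sigma,\Sigma)\ge c\,\mathbb E\|d^\alpha-\bar d\|^2.\tag{4.1}$$
The rest of the proof concerns only the law of $(\alpha,\lambda)$, so we take $\Omega$ to be diagonal. Let $\mathcal I$ be the mutual information between $\alpha$ and $\lambda$.

**Lemma 4.1.** $\mathcal I\le Cn\,\mathbb E\|d^\alpha-\bar d\|^2+Ce^{-cn}$.

*Proof.* Fix $\alpha^0$ and let $\ell=\log(f_{\alpha^0}/\bar f)$. By (2.3),
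$$\partial_i\ell=-\frac n2\big(d_i^{\alpha^0}-\bar d_i\big).$$
Regard $\ell$ as a function of $(\alpha,X)$ through $\lambda$. We have $\partial\lambda_i/\partial\alpha_j=-\lambda_iU_{ji}^2/\alpha_j$, and the matrix $(U_{ji}^2)$ is doubly stochastic. Also $\nabla_X\ell=2t\Sigma^{1/2}U\operatorname{diag}(\partial_i\ell)U^T\Sigma^{1/2}X$. Hence
$$|\nabla_\alpha\ell|^2\le\sum_i\lambda_i^2(\partial_i\ell)^2,\qquad |\nabla_X\ell|^2\le4t\sum_i\lambda_i(\partial_i\ell)^2.$$
Apply Lemma 5.1(c) to $e^\ell$. Under the law of $(\alpha,X)$, the vector $\lambda$ has density $\bar f$. Therefore
$$\int f_{\alpha^0}\log\frac{f_{\alpha^0}}{\bar f}\le Cn\int f_{\alpha^0}\,(1+\max_i\lambda_i^2)\,\|d^{\alpha^0}-\bar d\|^2.$$
Now average over $\alpha^0$. By Lemma 5.1(a), the event $\max_i\lambda_i>5$ contributes at most $Ce^{-cn}$. ∎

**Lemma 4.2.** $\mathcal I\ge ck$.

*Proof.* Let $X_1$ consist of the first $k$ rows of $X$, and $X_2$ of the remaining rows. Put $S_2=tX_2^TX_2/\kappa$. Since $\kappa\ge20$, we have $\|S_2\|\le1/4$ except with exponentially small probability. For $z\in[1/2,2]$, let
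$$G(z)=\big(zI_n-\min(S_2,1/4)\big)^{-1},$$
where the minimum is applied to the eigenvalues. The function $\mathbb E[t\operatorname{tr}G(z)]$ is continuous, is at least $2$ at $z=1/2$, and is less than $1$ at $z=2$. Choose a deterministic $z_j$ at which it equals $\tau_j$.

The nonzero $\lambda_i$ are the nonzero eigenvalues of $tX_1^T\operatorname{diag}(\alpha)^{-1}X_1+S_2$. Suppose that $\|S_2\|\le1/4$. By Sylvester's law of inertia, $\#\{i:\lambda_i>z_j\}$ is then the number of positive eigenvalues of $D+E$, where
$$D=\tau_jI-\operatorname{diag}(\alpha),\qquad E=tX_1G(z_j)X_1^T-\tau_jI.$$

The matrix $E$ is independent of $\alpha$. Given $X_2$, its entries have variance $O(t)$. Its conditional mean is $(t\operatorname{tr}G-\tau_j)I$, and $t\operatorname{tr}G$ is a $Ct$-Lipschitz function of $X_2$. By the Gaussian Poincaré inequality, all entries of $E$ have second moment $O(t)$.

With probability $9/10$ we have $|\alpha_j-\tau_j|\ge\delta/10$. In that case,
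$$\sum_l|D_{ll}|^{-1}\le\frac{10}\delta+\frac{CL}\Delta\le\frac C\delta,\qquad \mathbb E\big[\||D|^{-1/2}E|D|^{-1/2}\|_F^2\mid\alpha\big]\le\frac C{M_0^2}.$$
When this norm is less than $1$, the matrices $D+E$ and $D$ have the same inertia. For large $M_0$ we conclude that, with probability at least $4/5$,
$$\#\{i:\lambda_i>z_j\}=j-1+\mathbf 1_{\alpha_j<\tau_j}.$$
So each of the $k$ independent fair bits $\mathbf 1_{\alpha_j<\tau_j}$ can be recovered from $\lambda$ with probability at least $4/5$. Fano's inequality and the chain rule give $\mathcal I\ge ck$. ∎

The two lemmas and (4.1) show that the worst-case regret is at least $ck/n$. This proves Theorem 2.6. ∎

## 5 Appendix

### 5.1 Auxiliary lemmas

**Lemma 5.1** (standard; see [1, 3, 26]).

*(a) With probability at least $1-2e^{-u^2/2}$, the singular values of $X$ lie in $[\sqrt n-\sqrt p-u,\ \sqrt n+\sqrt p+u]$.*

*(b) For a standard Gaussian vector $x$ and a complex matrix $B$, the variable $x^TBx-\operatorname{tr}B$ has sub-exponential norm at most $C\|B\|_F$. If martingale differences $\xi_k$ have conditional sub-exponential norms bounded by constants $s_k$, then $\mathbb P\big(|\sum\xi_k|>u(\sum s_k^2)^{1/2}\big)\le Ce^{-cu}$.*

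*(c) Let $X$ be standard Gaussian, and let the $\alpha_j$ be uniform on intervals of length $2\delta$, all independent. Then $\operatorname{Ent}(e^\ell)\le C\,\mathbb E\big[e^\ell(\delta^2|\nabla_\alpha\ell|^2+|\nabla_X\ell|^2)\big]$.*

*(d) The group $SO(m)$ has Ricci curvature $(m-2)/4$ in the Frobenius metric. If $m\ge4$ and $\|\operatorname{Hess}W\|\le m/16$, the probability measure proportional to $e^W$ satisfies a Poincaré inequality with constant $16/m$.*

**Lemma 5.2** (Helffer–Sjöstrand). *Let $\Theta$ be analytic on $\{|\operatorname{Re}\zeta-x|\le h,\ 0<\operatorname{Im}\zeta\le h\}$, with $|\Theta(\zeta)|\le Bh/(\operatorname{Im}\zeta)^2$. Suppose that $-\operatorname{Im}\Theta(\cdot+iy)/\pi$ converges weakly to a signed measure $\vartheta$ as $y\downarrow0$. Then $|\int\chi\,d\vartheta|\le CB\|\chi\|_h$ for every real $\chi\in C^3$ supported in $[x-h,x+h]$.*

*Proof.* Let $\tilde\chi(u+iy)$ be $\chi(u)+iy\chi'(u)-y^2\chi''(u)/2$ multiplied by a smooth cutoff in $y/h$ supported in $|y|\le h/2$. Then $|\bar\partial\tilde\chi|\le C\|\chi\|_hy^2/h^3$. Apply Green's formula to $\tilde\chi(\zeta)\Theta(\zeta+iy_0)$ and let $y_0\downarrow0$. ∎

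### 5.2 Proof of Proposition 3.2

We use a discrete form of the method of characteristics [11, 24], adding one observation at a time. First fix $z\in\mathcal D$ with $n\eta v\ge L^{12}$. Put
$$q=z/\omega,\qquad \mu=-\operatorname{Im}q=vt\sum_j\frac{\sigma_j}{|\omega-\sigma_j|^2},\qquad \eta_k=\eta+(1-kt)\mu.$$
By (3.1), $|q|\asymp1$ and $\eta+\mu\asymp v$. Also $t/\eta\le CL^{-12}$, so $\eta_k\asymp\eta_{k+1}$. Comparison with an integral gives
$$\sum_{j<k}\frac{tv}{\eta_j}\le CL,\qquad \sum_{j<k}\frac{tv}{\eta_j^r}\le\frac C{\eta_k^{r-1}}\quad(r=2,3).\tag{5.1}$$

Let $x_1,\dots,x_n$ be the columns of $X$, and define
$$R_k=\Big(t\sum_{j\le k}x_jx_j^T+(1-kt)qI-z\Omega\Big)^{-1},\qquad R_k'=(R_k^{-1}-tqI)^{-1}.$$
Direct calculation, using $Z(\omega)=z$, gives
$$1+t\operatorname{tr}R_0=1/q,\qquad \operatorname{tr}\Omega R_0=-g(z),\qquad \operatorname{tr}\Omega R_n=-\hat g(z).$$
Since $\operatorname{Im}R_k^{-1}\preceq-\eta_kI$, we have
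$$\|R_k\|\le1/\eta_k,\qquad \|R_k\|_F^2\le\operatorname{Im}\operatorname{tr}R_k/\eta_k.\tag{5.2}$$
The same bounds hold for $R_k'$ with $\eta_{k+1}$.

Let $\delta_k=\operatorname{tr}R_k-\operatorname{tr}R_0$, and let $\tau$ be the first $k$ with $|\delta_k|>L^6/\eta_k$. Put $\Phi_k=nv/\eta_k$. Since $\operatorname{Im}\operatorname{tr}R_0=n\mu/|q|^2$ and $R_k'-R_k=tqR_kR_k'$, for $k<\tau$ we have
$$\|R_k\|_F^2+\|R_k'\|_F^2\le C\Phi_k,\qquad \delta_k':=\operatorname{tr}R_k'-\operatorname{tr}R_0=\delta_k+O(t\Phi_k),$$
and $|\delta_k'|\le CL^6/\eta_k\le C\sqrt{\Phi_k}$.

For $B\in\{I,\Omega\}$, write $x=x_{k+1}$, $R'=R_k'$ and
$$y=x^TR'x-\operatorname{tr}R',\qquad y_B=x^TR'BR'x-\operatorname{tr}BR'^2.$$
By Lemma 5.1(b), with high probability, $|y|\le CL^2\sqrt{\Phi_k}$ and $|y_B|\le CL^2\sqrt{\Phi_k}/\eta_k$ for all $k<\tau$. The Sherman–Morrison formula gives
$$\operatorname{tr}B(R_{k+1}-R_k)=tq\operatorname{tr}BR_kR'-\frac{t(\operatorname{tr}BR'^2+y_B)}{1/q+t(\delta_k'+y)}.$$
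Here $t|\delta_k'+y|\le CL^{-4}$, so the denominator can be expanded. Both $t^2\Phi_k/\eta_k$ and $t^3\Phi_k^2$ are $O(tv/\eta_k^2)$. We obtain
$$\operatorname{tr}B(R_{k+1}-R_k)=t^2q^2\operatorname{tr}(BR'^2)\,\delta_k+\xi_k+O(L^4tv/\eta_k^2),\tag{5.3}$$
where $\xi_k=-tqy_B+t^2q^2\operatorname{tr}(BR'^2)\,y$.

The variables $\xi_k\mathbf 1_{k<\tau}$ are martingale differences with conditional sub-exponential norms $O((tv/\eta_k^3)^{1/2})$. By Lemma 5.1(b) and (5.1), with high probability the last two terms of (5.3), summed up to any $k\le\min(\tau,n)$, contribute $O(L^4/\eta_k)$.

Take $B=I$. By (5.2),
$$|\delta_k|\le\sum_{j<k}r_j|\delta_j|+\frac{CL^4}{\eta_k},\qquad r_j=\frac{t\mu}{\eta_{j+1}}+\frac{Ct^2L^6}{\eta_j^2}.$$
We have $1+t\mu/\eta_{j+1}=\eta_j/\eta_{j+1}$, and the second terms of the $r_j$ sum to $O(L^{-6})$. Thus
$$\prod_{j<l<k}(1+r_l)\le C\eta_j/\eta_k,\qquad \sum_jr_j\le CL.$$
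The discrete Gronwall inequality gives $|\delta_k|\le CL^5/\eta_k$ for $k\le\min(\tau,n)$. Hence $\tau>n$. Summing (5.3) with $B=\Omega$ and using (5.1) now gives $|\hat g-g|\le CL^5/\eta$.

A union bound over a net makes this estimate simultaneous for all $z\in\mathcal D$ with $\eta\ge\eta_*(x)$. For $\eta<\eta_*(x)$, the monotonicity of $\eta|\operatorname{Im}\hat g|$ and $\eta|\operatorname{Im}g|$ gives $|\hat g'|+|g'|\le CL^{12}/\eta^2$. Integrating down from $\eta_*$ completes the proof. ∎

### 5.3 Proof of Lemma 3.6

We use Schwinger–Dyson equations at small coupling, in the manner of Collins, Guionnet and Maurel-Segala [5]. Let $W$ be a word of length $|W|$ in the letters $G,D$, and let $\tau=m^{-1}\operatorname{tr}$.

Integrate $W$ by parts along $V\mapsto\exp(s(e_je_k^T-e_ke_j^T))V$, where the $e_j$ are the coordinate vectors. Multiply on the left by $e_ke_j^T$ and sum over $j,k$. We have
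$$\sum_{j,k}e_ke_j^T\,B\,(e_je_k^T-e_ke_j^T)=(\operatorname{tr}B)I-B^T.$$
After dividing by $m$, we therefore get, in operator norm,
$$\mathbb E\Big[\sum_{W=W_1GW_2}\big(\tau(W_1)GW_2-\tau(W_1G)W_2\big)+2\theta(GD-DG)W\Big]=O(|W|/m).\tag{5.4}$$

The Hessian of $\theta m\operatorname{tr}(GD)$ has norm at most $4|\theta|m$, and the gradient of $\tau(W)$ has norm at most $2|W|/\sqrt m$. By Lemma 5.1(d), $\tau(W)$ has standard deviation $O(|W|/m)$. So the traces in (5.4) may be replaced by their means $\bar\tau(\cdot)\in[-1,1]$, at a total cost $O(|W|^2/m)$.

Put $x_W=\mathbb EW$. Then $x_\emptyset=I$ and $x_{DW}=Dx_W$. If $W$ begins with $G$, isolating the term with $W_1=\emptyset$ in (5.4) gives
$$x_W=\sum_{W=W_1GW_2}\bar\tau(W_1G)x_{W_2}-\sum_{\substack{W=W_1GW_2\\W_1\ne\emptyset}}\bar\tau(W_1)x_{GW_2}-2\theta(x_{GDW}-x_{DGW})+O(|W|^2/m).$$

In the norm $\sup_W10^{-|W|}\|x_W\|$, these equations form a linear system $x=x^0+\mathcal Tx+O(1/m)$, where $x^0$ is $I$ at the empty word and zero elsewhere. Each proper suffix of $W$ appears at most twice on the right. Hence
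$$\|\mathcal T\|\le2/9+400|\theta|\le1/2\qquad\text{for }|\theta|\le1/2000.$$

Now consider the same system without the error term, with unknowns that are bounded analytic functions on $B(0,2)$. Let $D$ act as multiplication by the variable, which has norm $2$. The operator again has norm at most $1/2$. The Neumann series gives a solution $(F_W)$ with real Taylor coefficients and $|F_W|\le2\cdot10^{|W|}$.

The matrices $F_W(D)$ solve the matrix system without the error term. Subtracting the two systems gives $\|x_W-F_W(D)\|\le C10^{|W|}/m$. Take $W=G$. ∎
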